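\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\one}{\mathbf 1}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title[Symmetric functional equations for double series]
{Symmetric functional equations for double series of Euler type and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choie and Matsumoto proved a functional equation for double series of Euler type with general coefficients, and asked for a symmetric form of it. We prove a functional equation in two variables which involves only double series of Euler type, and which is symmetric on the hyperplanes $s_1+s_2=2k+1$. Next we allow a second sequence of coefficients, coming from an $L$-function of any degree, and give a necessary and sufficient condition for a functional equation with an arbitrary gamma factor on a hyperplane $s_1+s_2=w$. This determines all such equations among pairs of cuspidal automorphic $L$-functions. For cusp forms we also obtain a functional equation of Hecke's type in every depth.
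\end{abstract}
\maketitle

\section{\bf Introduction}

Manin's iterated Mellin transforms of cusp forms \cite{Man} lead to multiple Dirichlet series whose numerators are products of Fourier coefficients. In depth two these are of the form
\begin{equation}\label{L2}
L_2(s_1,s_2;\B,\A)=\sum_{m,n\ge1}\frac{b(m)a(n)}{m^{s_1}(m+n)^{s_2}},
\end{equation}
where $\A=\{a(n)\}$, $\B=\{b(m)\}$ and $s_j=\sigma_j+it_j$. The iterated integrals themselves satisfy a functional equation which reverses the order of the forms (see \cite{Bro,Pro}). For the series \eqref{L2} attached to two cusp forms, functional equations have been obtained with one variable fixed at a special integer \cite{DD,MR}. In this paper we ask when \eqref{L2} has a functional equation like that of $\zeta(s)$, with a series of the same kind on the other side.

We begin with the known results. Let $\one$ be the constant sequence $1$, and put
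\begin{equation}\label{xi1}
\xi(s_1,s_2;\one,\A)=\Gamma(s_2)L_2(s_1,s_2;\one,\A)
-\Gamma(1-s_1)\Gamma(\nu)L(\nu,\A),
\end{equation}
where $\nu=s_1+s_2-1$ and $L(z,\A)=\sum a(n)n^{-z}$. Extending Matsumoto's result \cite{Mat} for $\A=\one$, Choie and Matsumoto \cite[Theorem 2.1]{CM} proved
\begin{equation}\label{CM}
\frac{\xi(s_1,s_2;\one,\A)}{\Gamma(s_2)\Gamma(1-s_1)}
=\sum_{\pm}\sum_{l\ge1}\Bigl(\sum_{n|l}a(n)n^{-\nu}\Bigr)\Psi(1-s_1,1-\nu;\pm2\pi il)
\end{equation}
under conditions (i) and (ii) of the next section. Here $\Psi$ is the confluent hypergeometric function, and the sums are understood by analytic continuation. They also gave a second formula of this kind for cusp forms. There are extensions to series of Hurwitz--Barnes type \cite{CM2}, of Mordell--Tornheim type \cite{OO,Tom}, and to the Euler--Zagier function of any depth \cite{Yok}. All of them contain infinite sums of hypergeometric functions.

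Symmetric equations were found by Komori, Matsumoto and Tsumura on some of the hyperplanes
$$\Omega_w=\{(s_1,s_2)\in\CC^2\mid s_1+s_2=w\}.$$
They showed in \cite{KMT1} that
\begin{equation}\label{KMT}
(2\pi i)^{-k}\xi(s_1,s_2;\one,\one)=(2\pi i)^{k}\xi(1-s_2,1-s_1;\one,\one)
\end{equation}
on $\Omega_{2k+1}$, and in \cite{KMT2} they treated periodic $\A$ and $\B$. Two problems have been raised in this connection.

(A) Find a symmetric form of \eqref{CM} for general $\A$ (\cite[Remark 6.1]{CM}).

(B) Treat two general sequences $\A$, $\B$ (\cite[Remark 3]{CM2}). Toma allows $\B$ to be a primitive Dirichlet character, and points out the difficulty of passing to the extended Selberg class (\cite[Section 2]{Tom}).

We solve (A), and solve (B) on the hyperplanes $\Omega_w$ when $L(z,\B)$ has a functional equation of any degree $\ge1$. The new equations have short proofs once the correct dual coefficients are known. The larger part of the paper proves that there are no others.

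Our starting point is the Mellin--Barnes formula. It was used for analytic continuation in \cite{MT}, and was combined with the functional equation of one factor in \cite{KTZ,Tom}. The classification rests on an asymptotic formula near the imaginary axis, which is akin to the classical formulas of Vorono\"{\i} and Atkinson.

\section{\bf Statement of results}

All sequences are assumed to be non-zero. We use the following conditions on a sequence $\A$; the first two are those of \cite{CM}.
\begin{enumerate}
\item[(i)] $a(n)$ is of polynomial growth. We fix $\alpha=\alpha_\A\ge1$ such that $L(z,\A)$ converges absolutely for $\Re z>\alpha$.
\item[(ii)] $L(z,\A)$ is meromorphic on $\CC$ with finitely many poles.
\item[(iii)] $L(z,\A)$ is of polynomial growth in vertical strips, and
$$L(z,\A)=\Delta_\A(z)L(1-z,\A^\vee),\qquad
\Delta_\A(z)=\omega Q^z\prod_{j}\frac{\Gamma(\mu_j'-\lambda_jz)}{\Gamma(\mu_j+\lambda_jz)}.$$
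Here $\A^\vee$ satisfies (i), the product is finite, $\omega\neq0$, $Q>0$, $\lambda_j>0$, $\mu_j,\mu_j'\in\CC$, and the degree $d=2\sum\lambda_j$ is at least $1$.
\end{enumerate}
Condition (i) is always assumed. A sequence satisfying all three conditions is called \emph{admissible}. Examples are given by cusp forms, and by all elements of the extended Selberg class of degree at least $1$.

For admissible $\B$, with $w=s_1+s_2$, we define
\begin{align}\label{xi}
\xi(s_1,s_2;\B,\A)&=\Gamma(s_2)L_2(s_1,s_2;\B,\A)\\
&\quad-\sum_\rho\operatorname*{Res}_{u=\rho}\Gamma(u-s_1)\Gamma(w-u)L(w-u,\A)L(u,\B),\notag
\end{align}
where $\rho$ runs over the poles of $L(u,\B)$. This agrees with \eqref{xi1} for $\B=\one$, and is just $\Gamma(s_2)L_2$ if $L(u,\B)$ is entire. By Proposition \ref{MB}, $\xi$ continues to a domain containing the points of every $\Omega_w$ with $\sigma_2$ large, and to $\CC^2$ if $L(z,\A)$ is meromorphic.

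Let $\chi_4$ be the non-trivial character modulo $4$. For $\nu\in\CC$ define sequences $\A_\nu^\pm$ by
\begin{equation}\label{dual}
L(z,\A_\nu^+)=\frac{\zeta(z)L(z+\nu,\A)}{\zeta(z+\nu)},\qquad
L(z,\A_\nu^-)=\frac{2\,\zeta(z)L(z+\nu,\A)}{4^{z+\nu}L(z+\nu,\chi_4)}.
\end{equation}
Thus if $a(n)=\sum_{m|n}a_0(m)$, the $n$-th term of $\A_\nu^+$ is $\sum_{m|n}a_0(m)m^{-\nu}$. In particular $(\A_\nu^+)_{-\nu}^+=\A$ and $\one_\nu^+=\one$.

\begin{thm}\label{thm1}
{\rm(The symmetric form)} Let $\A$ satisfy {\rm(i)}, and put $\nu=s_1+s_2-1$. For $\sigma_1<0$, $\sigma_2>\alpha$ we have
\begin{align}\label{FE}
(2\pi)^{-\nu}\xi(s_1,s_2;\one,\A)
&=\cos\frac{\pi\nu}{2}\;\xi(1-s_2,1-s_1;\one,\A_\nu^+)\\
&\quad+\sin\frac{\pi\nu}{2}\;\xi(1-s_2,1-s_1;\chi_4,\A_\nu^-).\notag
\end{align}
In particular, on $\Omega_{2k+1}$ $(k\in\ZZ)$,
\begin{equation}\label{sym}
(2\pi i)^{-k}\xi(s_1,s_2;\one,\A)=(2\pi i)^{k}\xi(1-s_2,1-s_1;\one,\A_{2k}^+).
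\end{equation}
If $L(z,\A)$ is meromorphic on $\CC$, with any number of poles, then \eqref{FE} and \eqref{sym} are identities of meromorphic functions on the whole of $\CC^2$ and $\Omega_{2k+1}$, respectively.
\end{thm}

\begin{rmk}
For $\A=\one$, \eqref{sym} is \eqref{KMT}. For divisor functions it exchanges $\sigma_c(n)$ and $\sigma_{c-2k}(n)$. It is essential that (ii) is not required. Indeed, let $\A$ come from a newform of weight at least $3$, and let $k\ne0$. Then $\zeta(z-2k)L(z,\A)$ has no zero on $\Re z=1/2$, so $L(z-2k,\A_{2k}^+)$ has a pole at every zero of $\zeta(z)$ on this line. The continuation of double series whose coefficients are generated by a quotient by $\zeta(z)$ was studied, for other purposes, in \cite{MNT}.
\end{rmk}

We turn to the classification. By a \emph{gamma factor} we mean any finite product
$$\gamma(s)=Ce^{\vartheta s}\prod_j\Gamma(\lambda_js+\mu_j)^{\pm1}
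\qquad(C\neq0,\ \vartheta,\mu_j\in\CC,\ \lambda_j\in\mathbb R\setminus\{0\}).$$
This includes rational functions and quotients of sines. We consider all equations
\begin{equation}\label{gen}
\xi(w-s,s;\B,\A)=\gamma(s)\,\xi(w'-s',s';\B',\A'),\qquad s'=\beta\pm s,
\end{equation}
valid for large $\Re s$, where $w,w',\beta\in\CC$. This covers every affine substitution with linear part in $GL_2(\ZZ)$ which maps $\Omega_w$ to $\Omega_{w'}$.

\begin{thm}\label{thm2}
{\rm(The classification)} Let $\B,\B'$ be admissible, let $\A$ satisfy {\rm(i)} and {\rm(ii)}, and let $\A'$ satisfy {\rm(i)}.

{\rm(1)} Equation \eqref{gen} with $s'=\beta+s$ holds for some gamma factor if and only if there are constants $C_1,C_2\ne0$ and $Q_0>0$ such that
\begin{align}
\Gamma(z)\Delta_\B(w-z)&=C_1Q_0^{z}\,\Gamma(z')\Delta_{\B'}(w'-z'),\label{c1}\\
L(z+1-w,\B^\vee)L(z,\A)&=C_2Q_0^{-z}L(z'+1-w',\B'^\vee)L(z',\A'),\label{c2}
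\end{align}
where $z'=z+\beta$. In this case $\gamma$ is the constant $C_1C_2$.

{\rm(2)} If $\A'$ is admissible, then \eqref{gen} never holds with $s'=\beta-s$.
\end{thm}

It follows that the hyperplanes, the substitution and the dual sequence in \eqref{sym} are all forced.

\begin{cor}\label{cor1}
Let $\A$ satisfy {\rm(i)} and {\rm(ii)}, and suppose that \eqref{gen} holds with $\B=\B'=\one$ and $s'=\beta+s$. Then either $w'=w$, $\beta=0$ and $\A'$ is proportional to $\A$, or $w=2k+1$, $w'=1-2k$, $\beta=-2k$ with $k\in\ZZ$, and $\A'$ is proportional to $\A_{2k}^+$.

For $k\neq0$, the sequence $\A_{2k}^+$ is proportional to $\A$ if and only if $\A$ is proportional to the characteristic function of the multiples of a positive integer.
\end{cor}

Write $\A[v]=\{a(n)n^{-v}\}$. There is the \emph{trivial equation}
\begin{equation}\label{triv}
\xi(s_1+v,s_2;\B,\A)=\xi(s_1,s_2;\B[v],\A).
\end{equation}
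We call a sequence $\Pi$ \emph{cuspidal} if $L(z,\Pi)$ is the finite part of the standard $L$-function of a cuspidal automorphic representation of some $GL_d$ over $\mathbb Q$, not necessarily unitary. By \cite{GJ} it is admissible of degree $d$, and we take $\Pi^\vee$ to be the contragredient. The sequence $\one$, primitive characters and newforms are cuspidal in this sense.

\begin{thm}\label{thm3}
Let $\Pi_1,\Pi_2$ be cuspidal and $w\in\CC$. If
\begin{equation}\label{cond}
\Delta_{\Pi_1}(w-z)\Delta_{\Pi_2}(z)=C\,\frac{\Gamma(z+\beta)}{\Gamma(z)}
\end{equation}
for some constants $C,\beta$, then on $\Omega_w$ we have
\begin{equation}\label{aut}
\xi(s_1,s_2;\Pi_1,\Pi_2)=C\,\xi(1-s_2,s_2+\beta;\Pi_2^\vee,\Pi_1^\vee[1-w-\beta]).
\end{equation}
Conversely, every equation \eqref{gen} between four cuspidal sequences is either trivial or, after rewriting its right-hand side by \eqref{triv}, one of these. Moreover:
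\begin{enumerate}
\item[(a)] Condition \eqref{cond} forces $\Pi_1,\Pi_2$ to have the same degree and conductor.
\item[(b)] For primitive characters $\chi_1,\chi_2$ of the same conductor, it can be satisfied exactly when $w\in\ZZ$ and $(-1)^{w-1}=\chi_1\chi_2(-1)$.
\item[(c)] For newforms of the same level and of weights $k_1,k_2$, it can be satisfied exactly when $w=k_2$ or $w=k_1+k_2-1$.
\end{enumerate}
\end{thm}

By (a), the series of \cite{CM} attached to a newform $f$, which is the case $(\one,f)$, has no non-trivial equation \eqref{gen} with a cuspidal pair on the other side. By (b), the list of hyperplanes found for primitive characters in \cite{KMT2} is complete among the $\Omega_w$.

The equations in (c) hold for all cusp forms, and the first extends to any depth. Let $f_j(\tau)=\sum a_j(n)e^{2\pi in\tau}$ $(1\le j\le r)$ be cusp forms of weight $k_j$ for $\Gamma_1(N)$, identified with their sequences of coefficients. Put $X=\sqrt N/2\pi$, $\widetilde f_j(\tau)=(\sqrt N\tau)^{-k_j}f_j(-1/N\tau)$, and
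$$\Lambda_r(s_1,\dots,s_r;f_1,\dots,f_r)=X^{s_r}\Gamma(s_r)
\sum_{n_1,\dots,n_r\ge1}\ \prod_{j=1}^r\frac{a_j(n_j)}{(n_1+\dots+n_j)^{s_j}}.$$

\begin{thm}\label{thm4}
The function $\Lambda_r$ is entire. If $s_0,\dots,s_r\in\CC$ satisfy $s_{j-1}+s_j=k_j$ for $1\le j\le r$, then
\begin{equation}\label{hecke}
\Lambda_r(s_1,\dots,s_r;f_1,\dots,f_r)
=i^{k_1+\dots+k_r}\Lambda_r(s_{r-1},\dots,s_0;\widetilde f_r,\dots,\widetilde f_1).
\end{equation}
Further, on $\Omega_{k_1+k_2-1}$ we have
\begin{align}\label{eich}
&\xi(s_1,s_2;f_1,f_2)\\
&\quad=-i^{k_2-k_1}X^{2-k_1-k_2}\,
\xi(1-s_2,1-s_1;\widetilde f_2[k_2-1],\widetilde f_1[k_1-1]).\notag
\end{align}
\end{thm}

The case $r=1$ of \eqref{hecke} is Hecke's functional equation.

\begin{rmk}
The classification concerns the hyperplanes $\Omega_w$, which are those of \cite{KMT1,KMT2}. We make no assertion about other lines in $\CC^2$, nor about $s'=\beta-s$ when neither $\A$ nor $\A'$ is admissible.
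\end{rmk}

\section{\bf A Mellin--Barnes expression}

Let $\B$ be admissible. Let $\rho_0$ be the least real part of a pole of $L(z,\B)$, with $\rho_0=+\infty$ if there is no pole. Put
$$K_w(z)=K_w(z;\B,\A)=\Gamma(z)L(w-z,\B)L(z,\A).$$
We write $(c)$ for the vertical line $\Re z=c$.

\begin{prop}\label{MB}
The function \eqref{xi} continues holomorphically to $\sigma_1<\rho_0$, $\sigma_2>\alpha$. There, with $w=s_1+s_2$ and $\max(\alpha,\Re w-\rho_0)<c<\sigma_2$,
\begin{equation}\label{int}
\xi(s_1,s_2;\B,\A)=\frac1{2\pi i}\int_{(c)}\Gamma(s_2-z)K_w(z)\,dz.
\end{equation}
If $L(z,\A)$ is meromorphic on $\CC$, then $\xi$ is meromorphic on $\CC^2$ and on each $\Omega_w$. For integers $J\geq1$ with $J-\frac12>\max(\alpha-\sigma_2,\sigma_1-\rho_0)$ it is given by
\begin{equation}\label{cont}
\sum_{j=0}^{J-1}\frac{(-1)^j}{j!}K_w(s_2+j)
+\frac1{2\pi i}\int_{(\sigma_2+J-1/2)}\Gamma(s_2-z)K_w(z)\,dz.
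\end{equation}
\end{prop}

\begin{proof}
Assume in addition that $\Re w>\alpha+\alpha_\B$, and take $c_1$ with $\alpha<c_1<\min(\sigma_2,\Re w-\alpha_\B)$. Insert
$$\frac{\Gamma(s_2)}{(m+n)^{s_2}}=\frac1{2\pi i}\int_{(c_1)}\Gamma(s_2-z)\Gamma(z)m^{z-s_2}n^{-z}dz$$
into \eqref{L2}. By absolute convergence, $\Gamma(s_2)L_2$ is the integral in \eqref{int} taken over $(c_1)$. The integrand decays exponentially in vertical strips, so we may move the path to $(c)$. We cross exactly the poles $z=w-\rho$, and they produce the sum in \eqref{xi}. This proves \eqref{int}, whose right-hand side is holomorphic in the stated region.

Moving the path across $z=s_2,\dots,s_2+J-1$ gives \eqref{cont}. The integral there is holomorphic under the stated condition on $J$, and
$$K_w(s_2+j)=\Gamma(s_2+j)L(s_1-j,\B)L(s_2+j,\A)$$
is meromorphic on $\CC^2$ and on each $\Omega_w$.
\end{proof}

By (iii) we have the factorization
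\begin{equation}\label{fact}
K_w(z)=\Gamma(z)\Delta_\B(w-z)\cdot L(z+1-w,\B^\vee)L(z,\A).
\end{equation}

\begin{rmk}
Write $\B^\vee=\{b^\vee(m)\}$. For large $c$ and $\sigma_2>c$, termwise integration shows that $\xi(s_1,s_2;\B,\A)$ equals
$$\sum_{l\ge1}\Bigl(\sum_{mn=l}b^\vee(m)m^{w-1}a(n)\Bigr)
\frac1{2\pi i}\int_{(c)}\Gamma(s_2-z)\Gamma(z)\Delta_\B(w-z)l^{-z}dz.$$
This extends \eqref{CM} to every admissible $\B$. For $\B=\one$ it reduces to \eqref{CM} by \cite[6.5(5), 6.5(6)]{Er}, as in \cite{Tom}.
\end{rmk}

\section{\bf Proof of Theorem \ref{thm1}}

Let $w=\nu+1$ and $\max(\alpha,\Re w)<c<\sigma_2$. The series \eqref{dual} converge absolutely for $\Re z>\max(1,\alpha-\Re\nu)$. The point $(1-s_2,1-s_1)$ lies on $\Omega_{2-w}$, and $1-s_1=s_2-\nu$. Hence \eqref{int}, on the line $(c-\Re\nu)$, gives
$$\xi(1-s_2,1-s_1;\B,\A_\nu^\pm)=\frac1{2\pi i}\int_{(c)}\Gamma(s_2-z)K_{2-w}(z-\nu;\B,\A_\nu^\pm)\,dz$$
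for $\B=\one$ or $\chi_4$. Put
$$\Theta(z)=2(2\pi)^{-z}\Gamma(z)\Gamma(z-\nu)\zeta(z-\nu)L(z,\A).$$
From the functional equations
\begin{align*}
\zeta(1-z)&=2(2\pi)^{-z}\Gamma(z)\cos(\pi z/2)\zeta(z),\\
L(1-z,\chi_4)&=4^z(2\pi)^{-z}\Gamma(z)\sin(\pi z/2)L(z,\chi_4)
\end{align*}
and \eqref{dual}, we obtain
\begin{align*}
(2\pi)^{-\nu}K_w(z;\one,\A)&=\cos(\pi(z-\nu)/2)\,\Theta(z),\\
K_{2-w}(z-\nu;\one,\A_\nu^+)&=\cos(\pi z/2)\,\Theta(z),\\
K_{2-w}(z-\nu;\chi_4,\A_\nu^-)&=\sin(\pi z/2)\,\Theta(z).
\end{align*}
The addition formula for the cosine now gives \eqref{FE}, and $\nu=2k$ gives \eqref{sym}. If $L(z,\A)$ is meromorphic, then $\Theta$ is meromorphic in $(z,\nu)$, and \eqref{cont} continues each of the three terms to $\CC^2$ and to each $\Omega_w$. \qed

\section{\bf Asymptotic behaviour near the imaginary axis}

We now prepare the proof of Theorem \ref{thm2}. By a \emph{kernel} we mean a function $K(z)=K_w(z+\beta;\B,\A)$, where $\B$ is admissible and $\A$ satisfies (i). For large $c$ and $\sigma=\Re s>c$ put
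$$Z_K(s)=\frac1{2\pi i}\int_{(c)}\frac{\Gamma(s-z)}{\Gamma(s)}K(z)\,dz
=\frac{\xi(w-s-\beta,s+\beta;\B,\A)}{\Gamma(s)}.$$
If $\phi$ is the inverse Mellin transform of $K$ on $(c)$, then $\Gamma(s)Z_K(s)$ is the Mellin transform of $e^{-y}\phi(y)$. Therefore $Z_K$ is not identically zero, and it determines $K$.

By \eqref{fact}, $K=GD$, where $G(z)=\Gamma(z+\beta)\Delta_\B(w-\beta-z)$ and $D(z)=\sum_lA(l)l^{-z}$ is a non-zero Dirichlet series. Let $d$ be the degree of $\B$, and call $p=d+1\ge2$ the \emph{order} of $K$. In the sector
$$S=\{z\mid |\arg z-\pi/2|\le\pi/4\},$$
Stirling's formula gives an asymptotic expansion
\begin{equation}\label{G}
G(z)\sim Cq^{-z}e^{\pi iz/2}(-iz)^{pz+\theta}e^{-pz}\Bigl(1+\frac{g_1}{z}+\frac{g_2}{z^2}+\cdots\Bigr)
\end{equation}
with $C\neq0$, $\theta\in\CC$ and $q=Q\prod\lambda_j^{-2\lambda_j}>0$. We always choose $c$ so that $G$ has no zero on $(c)$. Then
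\begin{equation}\label{Gabs}
|G(c+it)|\asymp(1+|t|)^{pc+\Re\theta}e^{-\pi|t|/2}\qquad(t\in\mathbb R).
\end{equation}
Implied constants may depend on $c$ and on the other fixed data. The letter $M$ denotes an arbitrarily large constant.

\begin{lem}\label{ratio}
For $c>0$, $\sigma>c+1$ and $t\in\mathbb R$,
$$\frac{\Gamma(s-c-it)}{\Gamma(s)}\ll|s|^{-c}e^{\pi|t|/2}\Bigl(1+\frac{|t|}{|s|}\Bigr)^{-(\sigma-c-1)/2}.$$
\end{lem}

\begin{proof}
Let $v=\sigma-c>1$ and $y=\Im s-t$. Then
\begin{align*}
\Bigl|\frac{\partial}{\partial t}\log|\Gamma(v+iy)|\Bigr|
&=\sum_{n\ge0}\frac{|y|}{(v+n)^2+y^2}\le\arctan\frac{|y|}{v-1}\\
&\le\frac\pi2-\arctan\frac{v-1}{|s|+|t|}\le\frac\pi2-\frac{v-1}{2(|s|+|t|)}.
\end{align*}
Integrate from $0$ to $t$, and use $\Gamma(s-c)/\Gamma(s)\ll|s|^{-c}$.
\end{proof}

Together with \eqref{Gabs}, this shows that $Z_K$ is of polynomial growth in a right half-plane. We study it on the curve
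$$\mathcal C_p:\qquad s=iT^pe^{-i/T}\qquad(T\to+\infty),$$
on which $\sigma\sim T^{p-1}$ and $\Im s\sim T^p$. This curve is chosen so that all the terms of $D$ contribute the same power of $T$. Since $(1+x/n)^n$ increases with $n$ for $x\geq0$, Lemma \ref{ratio} gives
\begin{equation}\label{ratio2}
\frac{\Gamma(s-c-it)}{\Gamma(s)}\ll T^{-pc}e^{\pi|t|/2}(1+|t|/T)^{-M}\qquad(s\in\mathcal C_p).
\end{equation}
Hence, for a kernel $K'$ with parameters $p',\theta'$ and every large $c$,
\begin{equation}\label{upper}
Z_{K'}(s)\ll T^{(p'-p)c+\Re\theta'+1}\qquad(s\in\mathcal C_p).
\end{equation}

Put $x_l=(ql)^{1/p}$. Let $g(x)=e^{-x}$ if $p>2$, and $g(x)=e^{-x+ix^2/2}$ if $p=2$. For a Laurent polynomial $P$ define the absolutely convergent series
$$F_{K,P}(T)=\frac{Ce^{\pi i/4}}{\sqrt{2\pi p}}\sum_{l\ge1}A(l)\,x_l^{\theta+1/2}g(x_l)P(x_l)\,e^{-ipx_lT}.$$

\begin{lem}\label{asy}
Let $0<\varepsilon\le1/9$ and $B\ge0$, and let $c$ be sufficiently large in terms of $K,\varepsilon,B$. Suppose that $H_T(z)$ is continuous and $O((T+|z|)^B)$ on $(c)$, and that
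$$H_T(c+iTx)=P_T(x)+O(T^{-2/3})\qquad(T^{-\varepsilon}\le x\le T^\varepsilon),$$
where the $P_T$ are Laurent polynomials with exponents in $[-B,B]$ which tend to $P$ coefficientwise. Then, on $\mathcal C_p$,
$$\frac1{2\pi i}\int_{(c)}\frac{\Gamma(s-z)}{\Gamma(s)}K(z)H_T(z)\,dz
=T^{\theta+1/2}\{F_{K,P}(T)+o(1)\}.$$
In particular $Z_K(s)=T^{\theta+1/2}\{F_{K,1}(T)+o(1)\}$.
\end{lem}

\begin{proof}
Write $z=c+it$ and $t=Tx$. By \eqref{Gabs} and \eqref{ratio2}, the range $|x|>T^\varepsilon$ contributes $O(T^{\Re\theta})$. The range $|x|<T^{-\varepsilon}$ contributes
$$\ll T^{\Re\theta+1+B-\varepsilon(pc+\Re\theta+1)}\ll T^{\Re\theta},$$
because $c$ is large. For $|x|\le T^\varepsilon$, Stirling's formula gives
\begin{align*}
\frac{\Gamma(s-z)}{\Gamma(s)}
&=s^{-z}\exp\Bigl(\frac{z(z+1)}{2s}+O\Bigl(\frac{|z|^3}{|s|^2}+\frac1{|s|}\Bigr)\Bigr)\\
&=T^{-pz}e^{-\pi iz/2}g_T(x)\bigl(1+O(T^{-2/3})\bigr),
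\end{align*}
where $g_T(x)=\exp(-x+iT^{2-p}x^2/2)$. For $-T^\varepsilon\le x\le-T^{-\varepsilon}$ the integrand is therefore $O(T^{O(1)}e^{-|t|})$, which is negligible. For $T^{-\varepsilon}\le x\le T^\varepsilon$, \eqref{G} gives
$$G(z)=Cq^{-z}e^{\pi iz/2}t^{pz+\theta}e^{-ipt}\bigl(1+O(T^{-2/3})\bigr).$$
We multiply these formulas and expand $D$. The error in the integrand is
$$\ll T^{\Re\theta-2/3}x^{pc+\Re\theta}(x^B+x^{-B})e^{-x}.$$
In the main term we extend the range of $x$ to $(0,\infty)$, at the cost of $O(T^{\Re\theta})$. Thus the left-hand side of the lemma is
\begin{equation}\label{model}
\frac{CT^{\theta+1}}{2\pi}\sum_{l\ge1}A(l)x_l^{-pc}\int_0^\infty\Phi_T(x)e^{iT\varphi_l(x)}dx+O(T^{\Re\theta+1/3}),
\end{equation}
where $\Phi_T(x)=x^{pc+\theta}g_T(x)P_T(x)$ and $\varphi_l(x)=px(\log(x/x_l)-1)$.

Since $\varphi_l''(x)=p/x$, the second derivative test \cite[Lemma 4.4]{Tit} gives $|\int_0^xe^{iT\varphi_l(y)}dy|\le8(x/pT)^{1/2}$. Let $\Phi(x)=x^{pc+\theta}g(x)P(x)$. Integrating by parts, we have
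$$\int_0^\infty\Phi(x)e^{iT\varphi_l(x)}dx\ll T^{-1/2}\int_0^\infty|\Phi'(x)|x^{1/2}dx$$
uniformly in $l$. The same inequality holds for $\Phi_T-\Phi$, and there the last integral tends to $0$. So we may replace $\Phi_T$ by $\Phi$ in \eqref{model}, with an error $o(T^{\Re\theta+1/2})$.

For fixed $l$, the only stationary point of $\varphi_l$ is $x_l$, and the method of stationary phase gives
$$T^{1/2}\int_0^\infty\Phi(x)e^{iT\varphi_l(x)}dx
=e^{\pi i/4}\Bigl(\frac{2\pi x_l}{p}\Bigr)^{1/2}\Phi(x_l)e^{-ipx_lT}+o(1).$$
The left-hand side and the main term are bounded uniformly in $l$ and $T$, and $\sum|A(l)|x_l^{-pc}<\infty$. The lemma follows by dominated convergence.
\end{proof}

\begin{lem}\label{ap}
Let $F_j(T)=\sum_{\omega\in\mathbb R}c_j(\omega)e^{i\omega T}$ $(j=1,2)$ be absolutely convergent series, each having a non-zero coefficient. Then $F_j(T)$ does not tend to $0$ as $T\to\infty$. If $F_1(T)+o(1)=T^\eta(F_2(T)+o(1))$ with $\eta\in\CC$, then $\eta=0$ and $c_1=c_2$.
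\end{lem}

\begin{proof}
The mean of $F_j(T)e^{-i\omega T}$ over $[1,Y]$ tends to $c_j(\omega)$ as $Y\to\infty$. This proves the first assertion, and shows that $\Re\eta=0$. The mean of $T^\eta e^{i\omega T}$ is then $o(1)$ for $\omega\ne0$, and $Y^\eta/(1+\eta)+o(1)$ for $\omega=0$. Hence $c_1(\omega)=c_2(\omega)Y^\eta/(1+\eta)+o(1)$ for each $\omega$. Taking $\omega$ with $c_1(\omega)\neq0$ we get $\eta=0$, and then $c_1=c_2$.
\end{proof}

\section{\bf Two properties of gamma factors}

In the sector $S$, every gamma factor has an asymptotic expansion
\begin{equation}\label{stir}
\gamma(s)\sim c_0\exp(\lambda s\log(-is)+\mu s)\,s^\delta\Bigl(1+\frac{c_1}{s}+\frac{c_2}{s^2}+\cdots\Bigr)
\end{equation}
with $c_0\ne0$, $\lambda\in\mathbb R$ and $\mu,\delta\in\CC$. A function on $\mathcal C_p$ is said to \emph{decay rapidly} if it is $O(T^{-M})$ for all $M$.

\begin{lem}\label{gam}
{\rm(1)} Unless $\lambda=\mu=0$, one of $\gamma$ and $1/\gamma$ decays rapidly on all the curves $\mathcal C_p$, $p\ge2$.

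{\rm(2)} If $\gamma(s)=1+O(|s|^{-M})$ in $S$ for all $M$, and $\gamma=Z_K/Z_{K'}$ for two kernels $K,K'$, then $\gamma=1$.
\end{lem}

\begin{proof}
(1) On $\mathcal C_p$, the real part of $\lambda s\log(-is)+\mu s$ is asymptotic to the first non-zero one among
$$-(\Im\mu)T^p,\qquad\lambda pT^{p-1}\log T,\qquad(\Re\mu)T^{p-1}.$$
Its sign does not depend on $p$.

(2) Apply the reflection formula to the factors with $\lambda_j<0$. We get $\gamma=\gamma_+E$, where $\gamma_+$ is a gamma factor with positive $\lambda_j$ only, and $E$ is a product of factors $(1-e^{2\pi i(|\lambda_j|s-\mu_j)})^{\pm1}$. Group the factors of $E$ according to the commensurability of the $\lambda_j$. The product over one group is a rational function of $e^{2\pi is/h}$ for some $h>0$, with the value $1$ at the origin. The zeros and poles belonging to two different groups have only finitely many points in common.

Suppose that one of these rational functions is not constant. Since $\gamma_+$ has no zero or pole in a right half-plane, $\gamma$ then has zeros, or poles, at all points of a progression $s^*+nh$ $(n\ge0)$. So $Z_K$ or $Z_{K'}$ vanishes on such a progression. These functions are holomorphic, non-zero and of polynomial growth in a right half-plane, so this contradicts Carlson's theorem. Hence $E=1$, and we may assume that all $\lambda_j>0$.

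The Stirling expansion of $\gamma$ is now valid in $|\arg s|\le3\pi/4$, and it is trivial by assumption. By Cauchy's estimate, $(\log\gamma)''(s)=O(s^{-M})$ as $s\to+\infty$. On the other hand, for large $s$,
$$(\log\gamma)''(s)=\int_0^\infty e^{-sy}\sum_j\pm\frac{ye^{-\mu_jy/\lambda_j}}{1-e^{-y/\lambda_j}}\,dy.$$
The sum is analytic on $[0,\infty)$, and by Watson's lemma all its Taylor coefficients at $0$ vanish. So it is zero, $\log\gamma$ is linear, and $\gamma=1$.
\end{proof}

\section{\bf Completion of the proof of Theorem \ref{thm2}}

Put $K(z)=K_w(z;\B,\A)=G(z)D(z)$, and keep the notation $p,q,\theta,C,A(l)$ for this kernel.

\subsection*{The case $s'=\beta+s$}
Put $K'(z)=K_{w'}(z+\beta;\B',\A')$, so that \eqref{gen} reads $Z_K=\gamma Z_{K'}$. If \eqref{c1} and \eqref{c2} hold, then $K=C_1C_2K'$ by \eqref{fact}, and \eqref{gen} follows.

Conversely, assume that $Z_K=\gamma Z_{K'}$. We first note that \emph{at least two of the $A(l)$ are non-zero}. Indeed, $L(1-u,\B^\vee)=L(u,\B)/\Delta_\B(u)$ vanishes at the infinitely many poles of $\Delta_\B(u)$ with $\Re u$ large, while $L(z,\A)$ has only finitely many poles. So the continuation of $D$ has a zero, and $D$ is not a single term.

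\emph{Step 1: the orders agree.} Let $p'$ be the order of $K'$. By Lemmas \ref{asy} and \ref{ap}, $Z_K$ does not decay rapidly on $\mathcal C_p$, and $Z_{K'}$ does not on $\mathcal C_{p'}$. By \eqref{upper}, both functions are $O(T^{O(1)})$ on both curves. Lemma \ref{gam}(1) therefore gives $\lambda=\mu=0$ in \eqref{stir}. If $p'<p$, then \eqref{upper} shows that $Z_{K'}$, and hence $Z_K$, decays rapidly on $\mathcal C_p$, which is false. In the same way $p<p'$ is impossible, so $p=p'$. Multiplying $\A'$ by $c_0$, we may assume that
$$\gamma(s)\sim s^\delta(1+c_1s^{-1}+c_2s^{-2}+\cdots).$$

\emph{Step 2: the Dirichlet series agree.} Let $K^*(z)=K'(z+\delta)$. This is a kernel of order $p$, whose data we mark with an asterisk. For $s\in\mathcal C_p$, a translation of the variable of integration gives
\begin{equation}\label{shift}
Z_K(s)=\gamma(s)Z_{K'}(s)=\frac1{2\pi i}\int_{(c)}\frac{\Gamma(s-z)}{\Gamma(s)}K^*(z)R_T(z)\,dz,
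\end{equation}
where
$$R_T(z)=\gamma(s)\frac{\Gamma(s-z-\delta)}{\Gamma(s-z)}.$$
On $(c)$ we have $R_T(z)\ll(T+|z|)^{2p|\delta|}$, and the exponent is independent of $c$.

Let $z=c+iTx$ with $T^{-\varepsilon}\le x\le T^\varepsilon$ and $\varepsilon\leq 1/9$. If $\delta\ne0$, then
\begin{equation}\label{R1}
R_T(z)-1=\frac{\delta z}{s}+O\Bigl(\frac1{|s|}+\frac{|z|^2}{|s|^2}\Bigr)=T^{1-p}\{\delta x+O(T^{-2/3})\}.
\end{equation}
If $\delta=0$ and $m\geq1$ is the least index with $c_m\ne0$, then
\begin{equation}\label{R2}
R_T(z)-1=T^{-pm}\{c_mi^{-m}+O(T^{-1})\}.
\end{equation}
In the remaining case $R_T(z)-1=O(T^{-M})$. So Lemma \ref{asy} applies to \eqref{shift} with $P=1$ in all cases. By Lemma \ref{ap}, $\theta=\theta^*$, and $F_{K,1}$ and $F_{K^*,1}$ have the same frequencies and coefficients. The weight $x^{\theta+1/2}g(x)$ is common to the two series, and $x_l^p=ql$. Hence
\begin{equation}\label{DD}
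Cq^{-z}D(z)=C^*(q^*)^{-z}D^*(z).
\end{equation}

\emph{Step 3: the gamma factor is constant.} Put $h=K^*/K$. By \eqref{DD}, \eqref{Gabs} and \eqref{G}, $h$ is bounded on $(c)$, and
$$h(z)\sim1+h_1z^{-1}+h_2z^{-2}+\cdots\qquad(\Im z\to+\infty),$$
with coefficients independent of $c$. If $n\geq1$ is the least index with $h_n\ne0$, take $\varepsilon=1/(3n+6)$. In the above range of $x$ we then have
\begin{equation}\label{h}
h(z)-1=T^{-n}\{h_n(ix)^{-n}+O(T^{-2/3})\}.
\end{equation}
If there is no such index, take $\varepsilon=1/9$. Then $h(z)-1=O(T^{-M})$, and the terms involving $n$ are to be omitted below. By \eqref{shift},
\begin{equation}\label{zero}
\int_{(c)}\frac{\Gamma(s-z)}{\Gamma(s)}K(z)\{R_T(z)h(z)-1\}\,dz=0.
\end{equation}

Suppose that we are in the case \eqref{R1} or \eqref{R2}. Write it as
$$R_T(z)-1=T^{-\kappa}\{yx^j+O(T^{-2/3})\},\qquad\kappa\ge1,\quad y\ne0,\quad j\in\{0,1\}.$$
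Let $\eta=\min(\kappa,n)$ and $H_T=T^\eta(R_Th-1)$. Since
$$T^\eta(R_T-1)(h-1)\ll T^{-1+(n+1)\varepsilon}\le T^{-2/3},$$
we have
$$H_T(z)=T^{\eta-\kappa}yx^j+T^{\eta-n}h_n(ix)^{-n}+O(T^{-2/3}).$$
Thus $H_T$ satisfies the hypotheses of Lemma \ref{asy}, with $B$ and $\varepsilon$ independent of $c$, and we may take $c$ as large as that lemma requires. The limit $P$ is a non-zero linear combination of $x^j$ and $x^{-n}$, so it has at most one positive zero. But \eqref{zero} and Lemma \ref{asy} give $F_{K,P}(T)\to0$. By Lemma \ref{ap}, $A(l)P(x_l)=0$ for all $l$. This is impossible, since two of the $A(l)$ are non-zero.

Therefore $\delta=0$ and $c_m=0$ for all $m\ge1$. Lemma \ref{gam}(2) gives $\gamma=1$, and hence $K=K'$. Now \eqref{DD} is \eqref{c2}, and dividing $K=K'$ by it we get \eqref{c1}. This proves (1).

\subsection*{The case $s'=\beta-s$}
Let $\A'$ be admissible of degree $d'$, and now put $K'(z)=K_{w'}(z;\B',\A')$. Then
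$$K'(z)=\Gamma(z)\Delta_{\A'}(z)\cdot L(1-z,\A'^\vee)L(w'-z,\B').$$
The product of the two $L$-functions is a non-zero Dirichlet series in $-z$. Let $y_0n_0^z$ be its first non-zero term, and consider the gamma factor
$$\gamma_0(z)=y_0n_0^z\Gamma(z)\Delta_{\A'}(z).$$
The quotient $K'/\gamma_0$ tends to $1$ uniformly as $\Re z\to-\infty$, and is of polynomial growth in vertical strips. As $z\to\infty$ in the sector $-S$, the ratio $\gamma_0(z+1)/\gamma_0(z)$ is asymptotic to a constant times $z^{1-d'}$. It therefore has a finite limit $y$. We claim that
\begin{equation}\label{left}
\xi(w'-s',s';\B',\A')=\gamma_0(s')\{e^{-y}+o(1)\}\qquad(s'=\beta-s,\ s\in\mathcal C_p).
\end{equation}

Fix a large $c$, and use \eqref{cont} with the integer $J$ determined by $c\le\Re s'+J-\frac12<c+1$. Then $J\sim T^{p-1}$, and for large $T$ the points $s'+j$ $(0\le j\le J)$ lie in $-S$. Hence $|\gamma_0(s'+j)|\le Y^j|\gamma_0(s')|$ with $Y=|y|+1$. By dominated convergence, the terms of \eqref{cont} with $\Re s'+j<-c$ add up to
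$$\gamma_0(s')\Bigl\{\sum_{j\ge0}\frac{(-y)^j}{j!}+o(1)\Bigr\}.$$
There are $O(1)$ other terms, and each is
\begin{equation}\label{small}
\ll T^{O(1)}\frac{Y^J}{J!}|\gamma_0(s')|=o(|\gamma_0(s')|).
\end{equation}
On the path of the integral in \eqref{cont}, with $t=\Im z$, we have
$$\Gamma(s'-z)\ll\frac{e^{-\pi|\Im s'-t|/2}}{(J-1)!},\qquad K'(z)\ll(1+|t|)^{O(1)}e^{-\pi|t|/2}.$$
So the integral is
$$\ll T^{O(1)}e^{-\pi|\Im s'|/2}/J!\ll T^{O(1)}|\gamma_0(s'+J)|/J!,$$
and it also satisfies \eqref{small}. This proves \eqref{left}.

If \eqref{gen} held, we would have $Z_K(s)=\gamma_1(s)(1+o(1))$ on $\mathcal C_p$, where $\gamma_1(s)=e^{-y}\gamma(s)\gamma_0(\beta-s)/\Gamma(s)$ is a gamma factor. Now $Z_K$ is $O(T^{O(1)})$ and does not decay rapidly. By Lemma \ref{gam}(1), $\gamma_1(s)$ is asymptotic to a non-zero constant times a complex power of $T$. Lemmas \ref{asy} and \ref{ap} then show that $F_{K,1}$ has only the frequency $0$. This is absurd, because its frequencies are $-px_l\ne0$. Theorem \ref{thm2} is proved. \qed

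\section{\bf Proofs of Corollary \ref{cor1} and Theorem \ref{thm3}}

\begin{proof}[Proof of Corollary \ref{cor1}]
Put $\nu=w-1$ and $\nu'=w'-1$. By \eqref{c1}, the functions
$$\Gamma(z)\Gamma(z-\nu)\cos\frac{\pi(z-\nu)}2,\qquad
Q_0^z\,\Gamma(z+\beta)\Gamma(z+\beta-\nu')\cos\frac{\pi(z+\beta-\nu')}2$$
are proportional. Comparing the zeros of large real part, we get $\nu-\nu'+\beta\in2\ZZ$, so the cosines cancel. Dividing the values at $z+1$ by those at $z$, we obtain
$$z(z-\nu)=Q_0(z+\beta)(z+\beta-\nu').$$
Hence $Q_0=1$, and either $\beta=0$ and $\nu'=\nu$, or $\beta=\nu'=-\nu$. In the first case \eqref{c2} says that $\A'$ is proportional to $\A$. In the second case $\nu\in2\ZZ$, and \eqref{c2} reads
$$\zeta(z-\nu)L(z,\A)=C_2\zeta(z)L(z-\nu,\A'),$$
that is, $C_2\A'=\A_\nu^+$.

Finally write $a(n)=\sum_{m|n}a_0(m)$. The sequences $\A_{2k}^+$ and $\A$ are proportional if and only if $a_0(m)m^{-2k}$ and $a_0(m)$ are. For $k\ne0$ this means that $a_0$ is supported on one integer.
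\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The functional equations of both factors give
\begin{align}\label{both}
K_w(z;\Pi_1,\Pi_2)&=\Gamma(z)\Delta_{\Pi_1}(w-z)\Delta_{\Pi_2}(z)\\
&\quad\times L(1-z,\Pi_2^\vee)L(z+1-w,\Pi_1^\vee).\notag
\end{align}
Under \eqref{cond} this equals $CK_{1+\beta}(z+\beta;\Pi_2^\vee,\Pi_1^\vee[1-w-\beta])$, and \eqref{aut} follows from Proposition \ref{MB}.

Conversely, let \eqref{gen} hold between cuspidal pairs $(\Pi_1,\Pi_2)$ and $(\Pi_1',\Pi_2')$. By Theorem \ref{thm2}, we have $s'=\beta+s$, the factor $\gamma$ is constant, and
\begin{equation}\label{KK}
K_w(z;\Pi_1,\Pi_2)=\gamma\,\Gamma(z+\beta)L(w'-\beta-z,\Pi_1')L(z+\beta,\Pi_2').
\end{equation}
All the Dirichlet series in \eqref{c2} begin with $1$, so $C_2=Q_0=1$. By the theorem of Jacquet and Shalika \cite[Theorem 4.4]{JS}, a finite product of cuspidal $L$-functions determines its factors up to order. Therefore
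$$\{\Pi_1^\vee[1-w],\ \Pi_2\}=\{\Pi_1'^\vee[\beta+1-w'],\ \Pi_2'[\beta]\}.$$
If the members agree in the order written, the $L$-factors on the right of \eqref{KK} are $L(w-z,\Pi_1)L(z,\Pi_2)$. Then $\Gamma(z)=\gamma\Gamma(z+\beta)$, so $\beta=0$, $\gamma=1$, and the equation is trivial. Otherwise $\Pi_1'=\Pi_2^\vee[\beta+1-w']$ and $\Pi_2'=\Pi_1^\vee[1-w-\beta]$. Comparing \eqref{KK} with \eqref{both}, we get \eqref{cond} with $C=\gamma$, and \eqref{triv} turns the equation into \eqref{aut}.

(a) Let $d_j$ and $N_j$ be the degree and conductor of $\Pi_j$. At $z=it$, $t\to+\infty$, the logarithmic derivative of the left-hand side of \eqref{cond} is
$$(d_1-d_2)\log(t/2\pi)+\log(N_1/N_2)+o(1),$$
while that of the right-hand side is $o(1)$.

(b) Let $\chi_j(-1)=(-1)^{e_j}$. The left-hand side of \eqref{cond} is a constant times
$$\frac{\Gamma(z+1-w)}{\Gamma(z)}\cdot\frac{\cos(\pi(z+1-w-e_1)/2)}{\cos(\pi(z-e_2)/2)}.$$
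It has no zeros of large real part only if $w-1+e_1-e_2\in2\ZZ$, and then \eqref{cond} holds with $\beta=1-w$.

(c) For any cusp form $f$ of weight $k$ and level $N$ we have
$$L(z,f)=i^kX^{k-2z}\frac{\Gamma(k-z)}{\Gamma(z)}L(1-z,\widetilde f[k-1])$$
(\cite[Theorem 4.3.6]{Miy}). For a newform, $\widetilde f[k-1]$ is a constant multiple of the contragredient. Up to a constant, the left-hand side of \eqref{cond} is therefore
\begin{equation}\label{prod}
i^{k_1+k_2}X^{k_1+k_2-2w}\,\frac{\Gamma(z+k_1-w)}{\Gamma(z)}\cdot\frac{\Gamma(k_2-z)}{\Gamma(w-z)}.
\end{equation}
This has poles of arbitrarily large real part unless $w\in\ZZ$. For $w\in\ZZ$,
\begin{equation}\label{refl}
\frac{\Gamma(k_2-z)}{\Gamma(w-z)}=(-1)^{k_2-w}\frac{\Gamma(z+1-w)}{\Gamma(z+1-k_2)},
\end{equation}
so \eqref{cond} amounts to $\{k_1-w,1-w\}=\{1-k_2,\beta\}$. The solutions are $w=k_2$, $\beta=k_1-k_2$, and $w=k_1+k_2-1$, $\beta=1-w$.
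\end{proof}

\begin{rmk}
Condition \eqref{cond} has solutions with $\beta\neq0$ in higher degree too. For newforms $f,g$ of weights $k\le l$, the Rankin--Selberg function $L(z,f\otimes g)$ has the gamma factor $\Gamma(z)\Gamma(z-k+1)$ and the symmetry $z\mapsto k+l-1-z$. Suppose that $g_1,g_2$ have weights $l$ and $l+k-1$, and that $f\otimes g_1$ and $f\otimes g_2$ have the same conductor. Then this pair satisfies \eqref{cond} with $w=l+2k-2$ and $\beta=2-2k$. The proof of \eqref{aut} applies to it without change.
\end{rmk}

\section{\bf Proof of Theorem \ref{thm4}}

Formula \eqref{both} holds for arbitrary cusp forms if we take $f_j^\vee=\widetilde f_j[k_j-1]$. The product of the two factors $\Delta$ is then exactly \eqref{prod}. For $w=k_1+k_2-1$, by \eqref{refl}, it equals
$$-i^{k_2-k_1}X^{2-k_1-k_2}\,\Gamma(z+1-w)/\Gamma(z).$$
Hence \eqref{eich} follows from Proposition \ref{MB} in the same way as \eqref{aut}.

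For \eqref{hecke} we apply the inversion used for iterated Mellin transforms in \cite{Man,Pro,Bro} to an integral with more parameters. Put $F_j(y)=f_j(iy/\sqrt N)=\sum a_j(n)e^{-ny/X}$, and define $\widetilde F_j$ in the same way from $\widetilde f_j$. Then
\begin{equation}\label{mod}
F_j(1/y)=i^{k_j}y^{k_j}\widetilde F_j(y).
\end{equation}
For $\sigma_1,\dots,\sigma_{r-1}>0$ and $e_1,\dots,e_r\in\CC$, let
\begin{align*}
&I(s_1,\dots,s_{r-1};e_1,\dots,e_r;f_1,\dots,f_r)\\
&\qquad=\int_{y_1>\dots>y_r>0}\ \prod_{j=1}^rF_j(y_j)y_j^{e_j}
\prod_{j=1}^{r-1}\frac{(y_j-y_{j+1})^{s_j-1}}{\Gamma(s_j)}\,dy_1\cdots dy_r.
\end{align*}
The function $F_j(y)y^{e_j}$, extended by $0$ to $y\le0$, is a Schwartz function depending holomorphically on $e_j$. Use the coordinates $x_j=y_j-y_{j+1}$ $(j<r)$ and $x_r=y_r$. Repeated integration by parts in $x_1,\dots,x_{r-1}$ shows that $I$ is entire in all the $s_j$ and $e_j$.

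Since $\sum_jn_jy_j=\sum_j(n_1+\dots+n_j)x_j$, termwise integration for large $\sigma_1,\dots,\sigma_r$ gives
\begin{align}\label{IL}
&I(s_1,\dots,s_{r-1};0,\dots,0,s_r-1;f_1,\dots,f_r)\\
&\qquad=X^{s_1+\dots+s_{r-1}}\Lambda_r(s_1,\dots,s_r;f_1,\dots,f_r).\notag
\end{align}
Hence $\Lambda_r$ is entire.

Now replace each $y_j$ by $1/y_j$ and use \eqref{mod}. The order of the variables is reversed, and $y_j-y_{j+1}$ becomes $(y_{j+1}-y_j)/(y_jy_{j+1})$. The left-hand side of \eqref{IL} is therefore equal to
$$i^{k_1+\dots+k_r}I(s_{r-1},\dots,s_1;e_r',\dots,e_1';\widetilde f_r,\dots,\widetilde f_1),$$
where
$$e_1'=k_1-s_1-1,\qquad e_j'=k_j-s_{j-1}-s_j\quad(2\le j\le r).$$
This holds for $\sigma_1,\dots,\sigma_{r-1}>0$, and hence on $\CC^r$ by analytic continuation. If $s_{j-1}+s_j=k_j$ for all $j$, then $(e_r',\dots,e_1')=(0,\dots,0,s_0-1)$. A second application of \eqref{IL} gives \eqref{hecke}. \qed

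\end{document}
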